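# Boundary and interior vortices in thin-film micromagnetics with interfacial Dzyaloshinskii–Moriya interaction of any subcritical strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional micromagnetic energy of a thin soft film with an interfacial Dzyaloshinskii–Moriya interaction (DMI) of dimensionless strength $\kappa$. Existing results on boundary vortices require this term to be negligible. We treat the whole range $\kappa<1$, which is sharp. We compute the minimal energy up to a bounded error and identify four phases. As $\kappa$ increases, the two boundary vortices first disappear. They then reappear with the magnetization normal to the edge, and are finally replaced by one interior vortex. We determine the thresholds and show that the vortices minimise a renormalised energy. In particular, any fixed DMI strength removes the boundary vortices from the ground state. The main tool is a sum-of-squares formula for the edge layer created by the DMI.

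## 1 Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded, simply connected, smooth domain, with outer normal $\nu$ and tangent $\tau=\nu^\perp$. The film is $\Omega_h=\Omega\times(0,h)$, and $\eta$ is the exchange length. Both $h$ and $\eta$ are measured in units of the horizontal size of the sample. For a magnetization $m=(m',m_3)\in H^1(\Omega_h;\mathbb S^2)$ we consider

$$E_h(m)=\frac1h\int_{\Omega_h}\Big(|\nabla m|^2+\frac\kappa\eta\,\mathcal D(m)+2\delta\cdot\nabla' m'\wedge m'\Big)dx+\frac1{h\eta^2}\int_{\mathbb R^3}|\nabla u|^2dx.\tag{1.1}$$

Here $\Delta u=\nabla\cdot(m\mathbf 1_{\Omega_h})$, the vector $\delta\in\mathbb R^2$ is fixed, and
$$\mathcal D(m)=m_3\,\nabla'\cdot m'-m'\cdot\nabla' m_3 .$$
The density $\mathcal D$ is the interfacial DMI, which arises when the film is deposited on a heavy metal. Its strength $\kappa\ge0$ is a dimensionless material constant. Up to normalisation, (1.1) is the energy of Ignat and L'Official [IL] for the tensor $\widehat D_1=-\kappa\eta e_2+2\eta^2\delta_1e_3$, $\widehat D_2=\kappa\eta e_1+2\eta^2\delta_2e_3$, $\widehat D_3=0$.

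For $h\ll\eta^2\ll h|\log h|$, it is shown in [IL] that minimisers have two boundary vortices, whose positions depend on $\delta$. The hypotheses there require $\kappa\ll\eta\,\big(\log(h|\log h|/\eta^2)\big)^{1/2}$, so the interfacial term drops out of the limit. Since $\kappa$ is a material constant, it has no reason to vanish with $\eta$. The purpose of this paper is to find the ground state without that restriction.

### 1.1 The thin-film regime

The parameters $\eta$ and $\kappa$ are functions of $h\to0$. We assume
$$\eta\le\lambda:=\frac h{\eta^2}\ll1,\qquad 0\le\kappa\le\kappa_0<1,\tag{1.2}$$
and write $L=|\log\eta|$. This contains the regime of [IL]. The constants $c,C>0$ depend only on $\Omega$, $\delta$ and $\kappa_0$.

The stray field favours a magnetization tangent to the edge. The DMI lowers the energy by tilting $m$ out of the plane in an edge layer of width $\eta$, and it gains most when $m'$ is normal to the edge. The two effects are measured by
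$$\mathfrak s_h=\frac\lambda{2\pi}\Big(|\log h|-\frac{\kappa^2}2\log\frac\eta h\Big),\qquad \sigma=\kappa\arcsin\frac\kappa2-2+\sqrt{4-\kappa^2}=\frac{\kappa^2}4+O(\kappa^4).$$
We set
$$\alpha_h=\mathfrak s_h-\frac\sigma\eta,\qquad \varepsilon=\frac1{1+|\alpha_h|},\qquad \Delta_h=|\log\varepsilon|-(1-\kappa^2)L .$$
Thus $\alpha_h$ is the net edge anisotropy and $\varepsilon$ is the core size of a boundary vortex. The number $2\pi\Delta_h$ compares the cost of two boundary vortices with that of one interior vortex.

### 1.2 The minimal energy

**Theorem 1.1.** *In the regime (1.2),*
$$\inf E_h=\min\{\alpha_h,0\}\,|\partial\Omega|+2\pi\min\big\{|\log\varepsilon|,\ (1-\kappa^2)L\big\}+O(1).$$

The restriction on $\kappa$ cannot be relaxed.

**Proposition 1.2.** *Let $\kappa>1$ be fixed and $\eta\le\lambda\ll1$. For small $h$ we have $\inf E_h\le-c/\eta^2$, and minimisers satisfy $\frac1h\int_{\Omega_h}m_3^2\ge c$, where $c=c(\kappa,\Omega)>0$.*

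### 1.3 The vortices of minimisers

Let $\mathcal A_\tau$ (respectively $\mathcal A_\nu$) be the set of maps $n\in W^{1,1}(\Omega;\mathbb S^1)$ with the following properties:

- $n$ is of class $H^1$ away from two distinct points $a_1,a_2\in\partial\Omega$;
- $n=\pm\tau$ (respectively $n=\pm\nu$) on $\partial\Omega$;
- $n$ turns by $\pi+O(r)$ along counterclockwise half-circles of radius $r$ around each $a_j$.

Let $\mathcal A_{\rm int}$ be the set of $n\in W^{1,1}(\Omega;\mathbb S^1)$ that are $H^1$ away from one point $a_1\in\Omega$ and equal $\pm\nu$ on $\partial\Omega$. On all three sets we define the renormalised energy
$$W_\kappa(n)=\liminf_{\rho\to0}\Big(\int_{\Omega\setminus\bigcup_jB_\rho(a_j)}Q_\kappa(n)-2\pi(1-\kappa^2)|\log\rho|\Big)+\mathcal I(n),$$
where
$$Q_\kappa(n)=(1-\kappa^2)|\nabla n|^2+\kappa^2(\operatorname{curl}n)^2,\qquad \mathcal I(n)=2\int_\Omega\delta\cdot\nabla n\wedge n .$$

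**Theorem 1.3.** *Assume (1.2). Let $E_h(m_h)\le\inf E_h+o(1)$, and let $\overline m_h$ be the $x_3$-average of $m_h$. For a subsequence, $\overline m_h\to(n,0)$ in $L^p(\Omega)$ for all $p<\infty$, with $|n|=1$, and the following holds.*

1. **Boundary vortices, tangential anchoring.** *If $\alpha_h\to+\infty$, then $n$ minimises $W_0$ in $\mathcal A_\tau$.*
2. **No vortex.** *If $\alpha_h\to\alpha\in\mathbb R$, then $n$ minimises $\int_\Omega|\nabla n|^2+\mathcal I(n)+\alpha\int_{\partial\Omega}(n\cdot\nu)^2$ in $H^1(\Omega;\mathbb S^1)$.*
3. **Boundary vortices, normal anchoring.** *If $\alpha_h\to-\infty$ and $\Delta_h\to-\infty$, then $n$ minimises $W_0$ in $\mathcal A_\nu$.*
4. **One interior vortex.** *If $\Delta_h\to+\infty$ and $\kappa\to\bar\kappa$, then $n$ minimises $W_{\bar\kappa}$ in $\mathcal A_{\rm int}$.*

The minimisers of $W_0$ in $\mathcal A_\tau$ are the harmonic maps whose vortices minimise the energy $W^\delta_\Omega$ of [IL]; see the proof of [IL, Corollary 1.9]. Rotating them by $\pi/2$ gives the minimisers in $\mathcal A_\nu$.

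In terms of $\kappa$, the anchoring changes sign at
$$\kappa^2=\Big(\frac2\pi+o(1)\Big)\frac h\eta|\log h| .$$
When $\sigma/\eta\gg L$ we have $\Delta_h=\kappa^2L+\log\kappa^2+O(1)$. Hence the interior vortex takes over at
$$\kappa^2L=\log L-\log\log L+O(1).$$
Both thresholds tend to $0$, which gives the following consequence.

**Corollary 1.4.** *Let $\kappa\in(0,1)$ be fixed and $\eta\le\lambda\ll1$. Then*
$$\inf E_h=\alpha_h|\partial\Omega|+2\pi(1-\kappa^2)|\log\eta|+O(1),$$
*and every limit of minimisers has one interior vortex and no boundary vortex. If $\Omega=B_1$ and $\delta=0$, the limit is the radial vortex $\pm x/|x|$.*

We do not treat $\kappa\to1$, and we do not describe the patterns for $\kappa>1$. In the window $\Delta_h=O(1)$ we obtain the energy but do not decide between the two competing phases.

### 1.4 Related models

Without DMI, boundary vortices were analysed by Kurzke [K], Moser [M], and Ignat and Kurzke [IK1, IK2]. The limit in Theorem 1.3(2) is that of Kohn and Slastikov [KS], now with a coefficient of either sign. Thin-film limits with a DMI that stays a bounded perturbation are given in [DDPR, LO, IL]. In our range the DMI contributes an energy of order $\kappa^2/\eta$, whereas vortices cost $O(L)$. It therefore has to be extracted exactly before any vortex can be seen.

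The one-dimensional edge profile is due to Rohart and Thiaville [RT]. It was studied rigorously for perpendicular films by Muratov and Slastikov [MS]. A DMI-induced edge anisotropy of in-plane elements was proposed in [C+]. Radial vortices have been found by simulation and by ansatz [S+, W+].

The bulk density $Q_\kappa$ is a Frank energy with unequal constants, for which the Dirichlet problem was treated by Colbert-Kelly and Phillips [CP]. The competition between boundary and interior vortices in isotropic Ginzburg–Landau models appears in [M, ABG]. Our lower bound adapts the ball construction of Jerrard [J] and Sandier [Sa] to two core sizes and to an anisotropic energy.

The main new ingredient is contained in Lemmas 2.3 and 2.4. After a rotation of $m$ that removes the edge profile, the energy becomes a constant plus the integral of a density that is pointwise coercive for every $\kappa<1$.

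### 1.5 Outline of the paper

Section 2 reduces (1.1) to a local two-dimensional functional. Section 3 proves the lower bound. Section 4 contains the proofs of the results stated above.

## 2 Reduction to a local two-dimensional model

We write $d=\operatorname{dist}(\cdot,\partial\Omega)$ and fix $d_0$ such that $d$ is smooth on $\{d\le2d_0\}$. On that set we extend the frame by $\nu=-\nabla d$ and $\tau=\nu^\perp$. A map defined on $\Omega$ is identified with its $x_3$-invariant extension.

### 2.1 The stray field

**Lemma 2.1.** *If $E_h(m_h)\le\inf E_h+o(1)$, there are smooth maps $m:\overline\Omega\to\mathbb S^2$ with $E_h(m)\le\inf E_h+o(1)$ and $\|m-\overline m_h\|_{L^2}\to0$.*

*Proof.* Use $L^2$ norms with the measure $dx/h$. Let $P$ be the orthogonal projection $m\mathbf 1_{\Omega_h}\mapsto\nabla u$, and put $m^\circ=m_h-\overline m_h$. Then $\|m^\circ\|\le h\|\partial_3m_h\|$, and
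$$\frac1h\int_0^h\|P\,m_h(\cdot,x_3)\|^2dx_3\le\|P\overline m_h\|^2+\|m^\circ\|^2,\qquad \|Pm_h\|^2\ge\|P\overline m_h\|^2-C\|m^\circ\| .$$
By Young's inequality,
$$\frac1h\int_0^hE_h\big(m_h(\cdot,x_3)\big)dx_3+\frac12\|\partial_3m_h\|^2\le E_h(m_h)+C\lambda^2 .$$
Hence $\|\partial_3m_h\|\to0$, and some slice is an almost minimiser. We conclude by the density of smooth maps in $H^1(\Omega;\mathbb S^2)$. $\square$

From now on all maps and gradients are two-dimensional. We write $[\,\cdot\,]$ for the Gagliardo seminorm of $H^{1/2}(\Omega)$.

**Lemma 2.2.** *For $m\in H^1(\Omega;\mathbb S^2)$,*
$$\frac1{h\eta^2}\int_{\mathbb R^3}|\nabla u|^2=\frac1{\eta^2}\int_\Omega m_3^2+\frac\lambda{2\pi}\int_{\{h<d<d_0\}}\frac{(m'\cdot\nu)^2-m_3^2}{d}+O\big(\lambda(1+[m]^2)\big).$$

*Proof.* Let $V=m\mathbf 1_\Omega$ and
$$\Gamma_h(z)=\frac1{4\pi h}\int_0^h\!\!\int_0^h\frac{ds\,dt}{\sqrt{|z|^2+(s-t)^2}} .$$
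The Fourier formula for the stray field [IL, Section 1.3] says that $\frac1h\int|\nabla u|^2-\int m_3^2$ is the quadratic form in $V$ with symbol $\widehat\Gamma_h(\xi)\operatorname{diag}(\xi\otimes\xi,-|\xi|^2)$. This symbol vanishes at $\xi=0$, so the form equals
$$\frac12\iint(V(x)-V(y))\cdot\mathsf K(x-y)(V(x)-V(y)),\qquad\mathsf K=\operatorname{diag}(\nabla^2\Gamma_h,-\Delta\Gamma_h).$$
Since $|\mathsf K(z)|\le C\min\{|z|^{-2},h|z|^{-3}\}$, the part over $\Omega\times\Omega$ is $O(h[m]^2)$. The rest is $\int_\Omega m\cdot\mathsf Wm$, where $\mathsf W(x)=\int_{\Omega^c}\mathsf K(x-y)dy$.

For $d<h$ we have $|\mathsf W|\le C\log(2h/d)$, and for $d>d_0$ we have $|\mathsf W|\le Ch$. For $h<d<d_0$ we replace $\Gamma_h$ by $h/(4\pi|z|)$, with error $O(h^3/d^3)$. We also replace $\Omega^c$ by the tangent half-plane, with error $O(h(1+|\log d|))$. What remains is $\frac h{2\pi d}(\nu\otimes\nu-e_3\otimes e_3)$. All the errors have $L^1$ norm $O(h)$. $\square$

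### 2.2 The edge layer

Let $\beta=\beta(d)$ solve $\eta\,\partial_\nu\beta=\sin\beta$ with $\sin\beta(0)=\kappa/2$. Then $0\le\beta\le C\kappa e^{-d/\eta}$. We set $\beta=0$ for $d\ge d_0$.

In the collar, the indices $1,2,3$ refer to the frame $(\nu,\tau,e_3)$. Define $v:\Omega\to\mathbb S^2$ by
$$m_1+im_3=e^{i\beta}(v_1+iv_3),\qquad m_2=v_2,\tag{2.1}$$
and $v=m$ outside the collar. In (2.1) we cut $\beta$ off smoothly before $d=d_0$. This only causes errors that are exponentially small in $1/\eta$, and we omit them. The two optimal edge profiles correspond to $v=\pm\nu$.

A prime on a function of $\beta$ denotes $\eta\partial_\nu$. Put
$$S=\sin\beta,\qquad\mathsf A=\kappa-2S,\qquad\mathsf B=1-2S^2,$$
$$p=\kappa S(2\cos\beta-1),\qquad\theta=\kappa(\cos\beta-\mathsf B),\qquad\mu=-\tfrac7{10}S\mathsf A .$$
Both $\mathsf A$ and $\mu$ vanish on $\partial\Omega$, and $\int_0^\infty S\mathsf A\,dd=\eta\sigma$.

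Let $g_{ij}$ be the entries of $\nabla v$ in the frame, where $j\in\{1,2\}$ is the direction of differentiation. With $y=v_2/\eta$ and $z=v_3/\eta$, define
$$\begin{aligned}\mathsf e={}&|\nabla v|^2+\mathsf Bz^2+2z(\mathsf Ag_{11}+\kappa\mathsf Bg_{22})+2\kappa\mathsf A\det\nabla v'\\&+2y(pg_{12}+\mu g_{21}-\theta g_{32})+(S\mathsf A+\mu')y^2 .\end{aligned}$$
Where $\beta=0$, this reduces to
$$\mathsf e_0=(1-\kappa^2)|\nabla v'|^2+\kappa^2(\operatorname{curl}v')^2+|\nabla v_3|^2+(z+\kappa\nabla\cdot v')^2,$$
which is comparable to $|\nabla v|^2+z^2$.

**Lemma 2.3.** *We have $\kappa S/40\le S\mathsf A+\mu'\le C\kappa\beta$ and*
$$\mathsf e\ge c\,(\mathsf e_0+\kappa\beta y^2),\qquad|\mathsf e-\mathsf e_0-(S\mathsf A+\mu')y^2|\le C\beta\,\mathsf e_0+C\kappa\beta|y||\nabla v| .\tag{2.2}$$

*Proof.* The two upper bounds follow by inspection. For the lower bounds, put $\mathsf G=\kappa\mathsf A\in[0,\kappa^2]$ and complete the squares:
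$$\begin{aligned}\mathsf e={}&\mathsf B\Big(z+\frac{\mathsf A}{\mathsf B}g_{11}+\kappa g_{22}\Big)^2+\Big(1-\frac{\mathsf A^2}{\mathsf B}\Big)g_{11}^2+(1-\kappa^2\mathsf B)g_{22}^2+g_{31}^2\\&+(g_{21}-\mathsf Gg_{12}+\mu y)^2+(1-\mathsf G^2)\Big(g_{12}+\frac{p+\mathsf G\mu}{1-\mathsf G^2}y\Big)^2+(g_{32}-\theta y)^2+\mathsf Vy^2,\end{aligned}$$
$$\mathsf V=S\mathsf A+\mu'-\theta^2-\mu^2-\frac{(p+\mathsf G\mu)^2}{1-\mathsf G^2}.$$
We have $\frac12\le\mathsf B\le1$ and $\mathsf A^2\le\kappa^2-2\kappa S\le\kappa^2\mathsf B$. So the first line is coercive. Since $|p|,|\mu|,|\theta|\le C\kappa S$, it remains to show that $\mathsf V\ge\kappa S/40$.

Write $S=\kappa x/2$ with $x\in[0,1]$. Using $1-\cos\beta\le\frac17$ and $0\le\cos\beta-\mathsf B\le\frac32S^2$, we get
$$\frac{S\mathsf A+\mu'}{\kappa S}=1-x+\frac7{10}(2x-1)\cos\beta\ge\frac3{10}(1+x),\qquad\frac{\theta^2}{\kappa S}\le\frac9{32}x^3,\qquad\frac{\mu^2}{\kappa S}\le\frac{x(1-x)}4 .$$
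Next, $0\le p+\mathsf G\mu\le\kappa S(1-S^2)$ and $1-\mathsf G^2\ge x(2-x)$. Therefore
$$\frac{(p+\mathsf G\mu)^2}{\kappa S(1-\mathsf G^2)}\le\frac{\kappa^2(1-\kappa^2x^2/4)^2}{2(2-x)}\le\frac{(1-x^2/4)^2}{2(2-x)}=\frac{8+4x-2x^2-x^3}{32}.$$
Adding up and using $x^3\le x^2$, we obtain
$$\frac{\mathsf V}{\kappa S}\ge\frac1{20}-\frac{3x}{40}+\frac{x^2}{16}\ge\frac1{40}.\qquad\square$$

**Lemma 2.4.** *There is a number $r_h=O(\kappa)$, independent of $m$, such that*
$$\int_\Omega\Big(|\nabla m|^2+\frac{m_3^2}{\eta^2}+\frac\kappa\eta\mathcal D(m)\Big)+\mathcal I(m')=-\frac\sigma\eta|\partial\Omega|+r_h+\int_\Omega\mathsf e+\mathcal I(v')+O\Big(\sqrt\eta\,\Big(1+\int_\Omega\mathsf e\Big)\Big).$$

*Proof.* Write $\simeq$ for equality of integrals over $\Omega$ up to two kinds of integrands:

- terms $O(\beta+\beta|\nabla v|+\beta|y|)$;
- quadratic forms $\mathsf q(x,v)$ whose coefficients are $O(\beta/\eta)$ and independent of $v$.

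Every term that comes from the curvature of the frame below is of one of these kinds. Moreover, $\mathsf q(x,v)=\mathsf q(x,\nu)+O(\beta|y|+\beta|z|)$. By (2.2) and the Cauchy–Schwarz inequality, both kinds contribute a constant $O(\kappa)$ plus the stated error. We omit the powers of $\eta$ in the computation.

From (2.1), and after an integration by parts along $\tau$ in the last line,
$$\begin{aligned}|\nabla m|^2&\simeq|\nabla v|^2+2S\,\partial_1(v_1v_3)-4Sv_3g_{11}+S^2(1-v_2^2),\\ m_3^2&=S^2(1-v_2^2)+\mathsf Bv_3^2+2S\cos\beta\,v_1v_3,\\ \mathcal D(m)&\simeq\mathcal D(v)-S(1-v_2^2)+2(m_3-v_3)g_{22}.\end{aligned}$$
We have $\int\mathcal D(v)=2\int v_3\nabla\cdot v'-\int_{\partial\Omega}v_1v_3$. Integrate $2S\partial_1(v_1v_3)$ by parts. Since $2S=\kappa$ on $\partial\Omega$ and $S'=S\cos\beta$, all the terms in $v_1v_3$ cancel. Thus
$$|\nabla m|^2+m_3^2+\kappa\mathcal D(m)\simeq|\nabla v|^2+\mathsf Bv_3^2+2v_3(\mathsf Ag_{11}+\kappa\cos\beta\,g_{22})+2\kappa Sv_1g_{22}+S\mathsf A(v_2^2-1).$$

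Integration by parts along $\tau$ gives
$$2\kappa Sv_1g_{22}\simeq-2\kappa Sv_2g_{12},\qquad2\theta v_3g_{22}\simeq-2\theta v_2g_{32}.$$
Since $\mu=\mathsf A=0$ on $\partial\Omega$ and $2\det\nabla v'=\operatorname{curl}(v'\wedge\nabla v')$, we also have
$$\mu'v_2^2+2\mu v_2g_{21}\simeq0,\qquad2\kappa\mathsf A\det\nabla v'\simeq-\kappa\mathsf A'\,v'\wedge\partial_2v'\simeq-4\kappa S\cos\beta\,v_2g_{12}.$$
These four relations turn the right-hand side into $\mathsf e-S\mathsf A$. Finally, $\nabla m'\wedge m'-\nabla v'\wedge v'$ is a term of the first kind. $\square$

### 2.3 The reduced functional

Let $\zeta=\nu$ if $\alpha_h>0$, and $\zeta=\tau$ otherwise. We distinguish two cases.

- **Case I:** $\sigma/\eta\le L^3$. Set $\mathcal F(v)=\int_\Omega\mathsf e_0+|\alpha_h|\int_{\partial\Omega}(v\cdot\zeta)^2$ and $\Pi=0$.
- **Case II:** $\sigma/\eta>L^3$. Set $\mathcal F(v)=\int_\Omega\mathsf e$ and $\Pi=\int_\Omega\kappa\beta y^2$.

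In Case II we have $\alpha_h<0$, and $\varepsilon$ is comparable to $\eta/\kappa^2$. In both cases $\varepsilon\ge\eta$ for small $h$.

**Proposition 2.5.** *Let $m$ and $v$ be related by (2.1).*

*(a) If $E_h(m)\le-\sigma|\partial\Omega|/\eta+CL$, then $\mathcal F(v)\le CL$.*

*(b) If $\mathcal F(v)\le CL$, then*
$$E_h(m)=\min\{\alpha_h,0\}|\partial\Omega|+r_h+\mathcal F(v)+\mathcal I(v')+O\big(\lambda\|\nabla v\|_{L^{4/3}}\big)+o(1).$$

*(c) There is a weight $\omega$ with $c\le\omega\le1$ and $1-\omega\le Ce^{-d/\eta}$ such that $\mathcal F(v)\ge\mathcal G(v;\overline\Omega)+c\Pi-C$, where*
$$\mathcal G(v;U)=\int_U\omega\,\mathsf e_0+\frac c\varepsilon\int_{U\cap\partial\Omega}(v\cdot\zeta)^2 .$$

*Proof.* *Step 1: preliminary estimates.* Put $N=1+\|\nabla v\|_{L^{4/3}}$ and extend $v$ by reflection. Since $v$ is bounded,
$$\|v(\cdot+\xi)-v\|_{L^2}^2\le C\min\{1,(N|\xi|)^{4/3}\}.$$
Hence $[v]^2\le CN$. Also $[\beta]^2\le C\|\beta\|_{L^2}\|\beta\|_{H^1}\le C$, so $[m]^2\le CN$.

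In Case I we have $\kappa\le C\sqrt\eta\,L^{3/2}$, and $\int_0^\infty(S\mathsf A+\mu')\,dd=\eta\sigma$. So (2.2) gives
$$\int_\Omega\mathsf e=\int_\Omega\mathsf e_0+\frac\sigma\eta\int_{\partial\Omega}v_2^2+o(1)\qquad\text{whenever }\int_\Omega\mathsf e_0\le CL .\tag{2.3}$$

*Step 2: proof of (a).* By Lemmas 2.2–2.4,
$$E_h(m)\ge-\frac\sigma\eta|\partial\Omega|+\frac12\int\mathsf e-C(L+N).$$
Hence $\int\mathsf e\le CL$. Together with (2.3) and $\mathfrak s_h\le CL$, this proves (a).

*Step 3: proof of (b).* Now $\int\mathsf e\le CL^3$. On each curve $\{d=\text{const}\}$, the trace inequality gives $\int v_3^2\le C\eta L$. We have
$$m_1^2-m_3^2=\mathsf B(1-v_2^2)+O(|v_3|),\qquad\frac\lambda{2\pi}\int_h^{d_0}\frac{\mathsf B}d\,dd=\mathfrak s_h+O(\lambda).$$
In Lemma 2.2, replacing $v_2^2$ by its boundary value costs at most $C\lambda(1+\int|\nabla v||\log d|)\le C\lambda N$. So the edge integral equals
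$$\mathfrak s_h\int_{\partial\Omega}(1-v_2^2)+O(\lambda N)+o(1).$$
In Case I, we obtain (b) from this, Lemma 2.4 and (2.3). In Case II, the trace inequality and (2.2) give
$$\frac1\varepsilon\int_{\partial\Omega}v_2^2\le C\int_{\{d<\eta\}}\mathsf e .\tag{2.4}$$
Hence $\mathfrak s_h\int_{\partial\Omega}v_2^2\le CL^2\varepsilon\to0$, and (b) follows again.

*Step 4: proof of (c).* Case I is immediate. In Case II, Lemma 2.3 and Young's inequality give
$$\mathsf e\ge\max\{c,1-C\beta\}\,\mathsf e_0+c\kappa\beta y^2 .$$
We spend half of $\mathsf e$ in $\{d<\eta\}$ on (2.4). $\square$

## 3 The lower bound

Let $\kappa_1=\min\{\kappa,\frac13\}$ if $\zeta=\tau$, and $\kappa_1=0$ otherwise. Put
$$K=\pi(1-\kappa^2),\qquad b=\frac1{1-\kappa_1^2}\le\frac98,\qquad M_h(s)=2K\min\Big\{\log\frac s\eta,\ b\log\frac s\varepsilon\Big\}.$$
Then
$$M_h(1)=2\pi\min\{|\log\varepsilon|,(1-\kappa^2)L\}+O(1).\tag{3.1}$$
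Indeed, $\kappa^2L\to0$ if $\zeta=\nu$. If $\zeta=\tau$ and $\kappa\le\frac13$, then $bK=\pi$. If $\kappa>\frac13$, then $|\log\varepsilon|=L+O(1)$.

Throughout this section $v$ is smooth.

### 3.1 Estimates on circles

We give $\overline\Omega$ the metric of a hemisphere by means of a conformal map, which is smooth up to the boundary. Balls and radii refer to this metric, and all radii are at most a small $r_0$. We use two types of closed balls:

- *interior balls* are contained in $\Omega$; for these, $\bar r=2r$ and $\varepsilon_B=\eta$;
- *boundary balls* are centred on $\partial\Omega$; for these, $\bar r=r$ and $\varepsilon_B=\varepsilon$.

An interior ball that reaches $\partial\Omega$ is contained in a boundary ball with the same $\bar r$. Two balls that meet are contained in one whose $\bar r$ is the sum of theirs. Thus any finite family can be merged into a disjoint one with the same $\sum\bar r$. Interior balls are only ever formed from interior balls.

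Let
$$Z=\{|v_3|\ge\tfrac12\}\cup\{x\in\partial\Omega:|v\cdot\zeta|\ge\tfrac12\}.$$
Off $Z$ we write $v'/|v'|=e^{i\Phi}$ locally. Suppose that the relative boundary $\Gamma$ of a ball $B$ avoids $Z$. We define an integer charge $q_B$ as follows.

- If $B$ is interior, $\pi q_B$ is the increment of $\Phi$ along $\Gamma$.
- If $B$ is a boundary ball, we round $\Phi$ at both ends of $\Gamma$ to the nearest of the directions $\pm\zeta^\perp$. Then $\pi q_B$ is the rounded increment along $\Gamma$ plus the rotation of $\nu$ along $B\cap\partial\Omega$.

Charges are additive. They sum to $2$ over any disjoint family covering $Z$.

**Lemma 3.1.** *Let $e$ be a unit vector, $\psi$ the angle from $e$ to $v'$, and $H=1$ or $H=(1-\kappa_1^2\cos^2\psi)^{-1}$. Where $|v_3|\le\frac12$, we have for all $\Lambda\in\mathbb R$*
$$\omega\mathsf e_0\ge(1-\kappa^2)H\,(2\Lambda\,\partial_e\Phi-\Lambda^2)-C\Lambda^2(\eta^2\Lambda^2+e^{-d/\eta}).$$

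*Proof.* We have $\omega\mathsf e_0\ge c(|\nabla\Phi|^2+z^2)$. This settles the case $|\nabla\Phi|\ge C|\Lambda|$. In the opposite case the claim is trivial unless $\eta|\Lambda|$ is small.

Let $Q=Q_\kappa(e^{i\Phi})$. Absorbing the cross term in $(\operatorname{curl}v')^2$ by $|\nabla v_3|^2$, we get $\mathsf e_0\ge Q-Cv_3^2|\nabla\Phi|^2$. Take the convex combination of this with $\mathsf e_0\ge cz^2$, giving the latter the weight $C\eta^2\Lambda^2$. This yields $\mathsf e_0\ge(1-C\eta^2\Lambda^2)Q$. We conclude by $Q\le C\Lambda^2$ and by the Cauchy–Schwarz inequality
$$Q\ge\frac{1-\kappa^2}{1-\kappa^2\cos^2\psi}(\partial_e\Phi)^2.\qquad\square$$

Set $K_B=bK$ for boundary balls of positive charge, and $K_B=K$ for all other balls. For a large constant $C_1$, let
$$w_t(s)=\frac1s\Big(1-C_1\sqrt{t/s}-C_1s\Big)_+ .$$
Then $\int_0^sw_t\ge\log(s/t)-C$ for $s\le1$.

**Lemma 3.2.** *Let $B$ have charge $q\ne0$ and grow concentrically with $\bar r=s|q|$, its relative boundary avoiding $Z$. Then*
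$$\frac d{ds}\mathcal G(v;B)\ge|q|\max\Big\{\frac cs,\ K_B\,w_{\varepsilon_B}(s)\Big\}.$$

*Proof.* Let $\mathrm{dev}$ be the sum of the two rounding angles, with $\mathrm{dev}=0$ for interior balls. Then $\mathrm{dev}<0.4\pi$. The curve $\Gamma$ has length at most $\pi s|q|$, and $\Phi$ changes along it by $\pi q+O(\mathrm{dev}+r)$. The Cauchy–Schwarz inequality gives the bound $c|q|/s$.

For the second bound we may assume $s\ge\varepsilon_B$. Apply Lemma 3.1 with $e$ tangent to $\Gamma$; the conformal factor only affects the constants in the error term. Note that $\int_\Gamma e^{-d/\eta}\le C\sqrt{r\eta}$. The boundary term of $\mathcal G$ contributes $c\,\mathrm{dev}^2/\varepsilon$, which absorbs $C\,\mathrm{dev}/s$ up to $C\varepsilon/s^2$.

With $H=1$ and $\Lambda=\operatorname{sgn}q/s$, we obtain $\frac d{dr}\mathcal G\ge K|q|w_{\varepsilon_B}(s)$. Since $dr/ds$ equals $|q|/2$ or $|q|$, this proves the claim except for a boundary ball with $q=1$ and $\zeta=\tau$.

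In that case $\Gamma$ meets $\partial\Omega$ orthogonally, so both end values of $\psi$ lie within $\mathrm{dev}$ of the same multiple of $\pi$. Let $r\vartheta$ be the arc length, with $\vartheta\in(0,\pi+O(r))$. Then $r\partial_e\Phi=1+\psi_\vartheta+O(r)$. Put $Y=\max_\Gamma|\sin\psi|$. Use the second choice of $H$ and
$$\Lambda=\frac1r\Big(1+\frac Y2\operatorname{sgn}\psi_\vartheta\Big).$$
The main term is at least
$$\frac{1-\kappa^2}r\int H\Big(1+2\psi_\vartheta+Y|\psi_\vartheta|-\frac{Y^2}4\Big)d\vartheta-C .$$
We have $1\le H\le\frac98$ and $H\ge b-\frac9{64}Y^2$. Also $\int H\psi_\vartheta=O(\mathrm{dev})$ and $\int|\psi_\vartheta|\ge2Y-C\,\mathrm{dev}$. So the integral is at least
$$\pi b+\Big(2-\frac{27\pi}{64}\Big)Y^2-C(\mathrm{dev}+r).$$
Since $27\pi/64<2$, the lemma follows. $\square$

### 3.2 The ball construction

**Proposition 3.3.** *Let $X=\mathcal G(v;\overline\Omega)-M_h(1)$. Then $X\ge-C$ and $\|\sqrt{\mathsf e_0}\|_{L^{4/3}}^2\le C(C+X)$.*

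*Proof.* The claim is trivial unless $\varepsilon$ is small.

*Step 1: initial balls.* If $|v_3(x)|\ge\frac12$, there is $r\le\eta$ with $\mathcal G(v;B_r(x))\ge cr/\eta$. Otherwise Poincaré's inequality on dyadic balls shows that $v_3(x)$ is close to its mean on $B_\eta(x)$, and that mean is small. The same argument with boundary averages gives, at the other points of $Z$, a radius $r\le\varepsilon$ with $\mathcal G(v;B_r(x))\ge cr/\varepsilon$.

Vitali's covering lemma and merging now produce a finite disjoint family that covers $Z$ and satisfies $\mathcal G(v;B)\ge c\,\bar r_B/\varepsilon_B$. If $\sum\bar r_B$ exceeds $r_0$ in this process, then $\mathcal G\ge c/\varepsilon$. In that case $|\log\varepsilon|\le C(C+X)$, and both claims follow.

*Step 2: growth.* For small $s$, every ball satisfies $\bar r_B\ge s|q_B|$. Increase $s$, expand the balls for which equality holds, and merge on contact. This defines families $\mathcal B(s)$ with $\bar r_B\ge s|q_B|$. We stop at the time $s_1<1$ when $\sum\bar r_B=r_0$.

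For a small constant $c_2$, put
$$\gamma_t(s)=\frac1s\min\{2\pi,\ c_2\log(1+s/t)\}.$$
This function is nonincreasing in $s$ and in $t$. It equals $2\pi/s$ for $s\ge C_2t$, and we may assume $C_1^2\ge C_2$.

Let $\mathcal B'\subset\mathcal B(s)$. For $t\le s$, let $\mathcal B'(t)$ consist of the balls of $\mathcal B(t)$ that lie in $\bigcup\mathcal B'$. We claim that
$$\sum_{B\in\mathcal B'}\big(\mathcal G(v;B)-\bar r_B\gamma_{\varepsilon_B}(s)\big)\ge\int_0^s\sum_{B\in\mathcal B'(t)}K_B|q_B|\,w_{\varepsilon_B}(t)\,dt .\tag{3.2}$$
The corresponding sum over $\mathcal B'(t)$ is nonnegative at $t=0$ by Step 1. It does not decrease at mergers, because $\varepsilon\ge\eta$. For an expanding ball, the required derivative bound is Lemma 3.2. For a ball at rest, the derivative is always nonnegative, and for $t\ge C_2\varepsilon_B$ it equals $2\pi\bar r_B/t^2\ge2\pi|q_B|/t$. This proves (3.2).

*Step 3: the two types of vortices.* Let $\mathcal B'$ contain all charged balls of $\mathcal B(s)$, so that the charges in each $\mathcal B'(t)$ sum to $2$. Let $s_*\le s$ be the last time at which $\mathcal B'(t)$ contains a charged interior ball, with $s_*=0$ if there is none.

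Before $s_*$ there is always such a ball, so the integrand in (3.2) is at least $2Kw_\eta$. After $s_*$ it is at least $2bKw_\varepsilon$. Hence the right-hand side of (3.2) is at least
$$2bK\log\frac s\varepsilon-C\quad\text{if }s_*<\varepsilon,\qquad\qquad2K\log\frac s\eta-C\quad\text{if }s_*\ge\varepsilon .\tag{3.3}$$
Let $U(s)$ be the union of the charged balls. For $C_2\varepsilon\le s\le s_1$, both
$$\mathcal G\big(v;\overline\Omega\setminus U(s)\big)\quad\text{and}\quad\frac1s\sum_{B\in\mathcal B(s)}\bar r_B\quad\text{are at most}\quad X+C+M_h(1)-M_h(s).\tag{3.4}$$

*Step 4: conclusion.* If $s_1<C_2\varepsilon$, then (3.2) gives $\mathcal G\ge c/\varepsilon$, and we conclude as in Step 1. Otherwise (3.4) gives $r_0/s_1\le X+C+C|\log s_1|$. Thus $X':=X+C\ge1$ and $s_1\ge c/X'$.

Take $s^{(j)}=2^{-j}c/X'$ for $j\ge0$, as long as $s^{(j)}\ge C_2\varepsilon$. By (3.4),
$$|U(s^{(j)})|\le C4^{-j}(1+j)^2,\qquad\mathcal G\big(v;\overline\Omega\setminus U(s^{(j)})\big)\le C(X'+j).$$
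At the first excluded index, $\mathcal G(v;\overline\Omega)\le X+C|\log\varepsilon|\le C(X'+j)$. Apply Hölder's inequality on the complement of $U(s^{(0)})$, on the sets $U(s^{(j)})\setminus U(s^{(j+1)})$, and on the last set $U(s^{(j)})$. Summing gives $\|\sqrt{\mathsf e_0}\|_{L^{4/3}}\le C\sqrt{X'}$. $\square$

## 4 Minimal energy and vortices of minimisers

Near a point $a\in\partial\Omega$ we use arc length and $d$ as coordinates, and we express vectors in the frame $(\nu,\tau,e_3)$. We write $(r,\vartheta)$ for the associated polar coordinates and $D_\rho(a)=\{r<\rho\}$. For $a\in\Omega$ these are the usual polar coordinates and discs.

### 4.1 The minimal energy

*Proof of Theorem 1.1.* *Step 1: two boundary vortices.* Choose a smooth $n=e^{i\phi}$ with two boundary vortices and $n\cdot\zeta=0$ on $\partial\Omega$. We require that near each vortex the angle of $n$ in the frame is $\vartheta$ plus a constant. Replace $\vartheta$ there by $\min\{1,r/\varepsilon\}\vartheta$, and put $v=(n,0)$. If $\varepsilon$ is not small, take $v$ constant instead.

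Then $\mathsf e_0=|\nabla\phi|^2\le C(r+\varepsilon)^{-2}$ and $\int\mathsf e_0\le2\pi|\log\varepsilon|+C$. Also $|v\cdot\zeta|\le C(d/r+\mathbf 1_{\{r<\varepsilon\}})$. In Case I the boundary term is therefore bounded. In Case II,
$$\int\beta\,\mathsf e_0\le\frac{C\eta}\varepsilon,\qquad\int\kappa\beta y^2\le\frac{C\kappa^2}\eta\Big(\varepsilon+\frac{\eta^2}\varepsilon\Big)\le C .$$
Hence $\mathcal F(v)\le2\pi|\log\varepsilon|+C$.

*Step 2: one interior vortex.* This is needed only if $\Delta_h\ge0$, which implies Case II. Take a smooth $n$ equal to $\nu$ near $\partial\Omega$ and to $(x-a)/|x-a|$ near a point $a\in\Omega$. Put $v=(\sqrt{1-v_3^2}\,n,v_3)$, with $v_3=-\kappa\eta/r$ for $r\ge2\eta$, cut off at a fixed distance from $a$. Extend $v$ to $\{r<2\eta\}$ with Lipschitz constant $C/\eta$.

Near $a$ we have $\mathsf e_0=(1-\kappa^2)r^{-2}+O(\eta^2r^{-4})$. So $\mathcal F(v)\le2\pi(1-\kappa^2)L+C$.

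In both steps $\|\nabla v\|_{L^{4/3}}\le C$. Proposition 2.5(b) gives the upper bound.

*Step 3: lower bound.* Let $m$ be given by Lemma 2.1. By Proposition 2.5, the upper bound, (3.1) and Proposition 3.3,
$$X+c\Pi\le C+C\|\nabla v\|_{L^{4/3}}\le C+C\sqrt{C+X}.$$
Therefore
$$|X|+\Pi+\|\sqrt{\mathsf e_0}\|_{L^{4/3}}\le C.\tag{4.1}$$
Inserting this into Proposition 2.5(b), (c) gives the lower bound. $\square$

### 4.2 Compactness and location of the vortices

*Proof of Theorem 1.3.* Let $m$ and $v$ be as in Step 3 above. By (4.1), a subsequence of $v$ converges to some $(n,0)$, weakly in $W^{1,4/3}$ and strongly in $L^p$. The maps $\overline m_h$ have the same limit in $L^p$. By Proposition 2.5(b),
$$\mathcal F(v)+\mathcal I(v')\le\mathcal F(\hat v)+\mathcal I(\hat v')+o(1)\tag{4.2}$$
for all competitors with $\mathcal F(\hat v)\le CL$ and $\|\nabla\hat v\|_{L^{4/3}}\le C$.

In assertion (2), we have $\kappa\to0$ and $v$ is bounded in $H^1$. The claim follows from (4.2) with $\hat v=(\hat n,0)$ and lower semicontinuity.

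In the remaining cases $\varepsilon\to0$. In (1) and (3) we have $\kappa\to0$, and we set $\bar\kappa=0$. The quantity $b|\log\varepsilon|-L$ tends to $-\infty$ in (1) and (3), and to $+\infty$ in (4). Thus, for fixed $s$,
$$M_h(1)-M_h(s)\to2\pi(1-\bar\kappa^2)|\log s| .\tag{4.3}$$
By (4.1), the families $\mathcal B(s)$ exist up to a time $s_1\ge c$.

*Step 1: the charged balls.* Fix a small $s$. The sum $\sum|q_B|$ is nonincreasing in time, so (3.2) gives
$$K\sum_{B\in\mathcal B(s)}|q_B|\,\big(\log(s/\varepsilon)-C\big)\le2bK|\log\varepsilon|+C .$$
Since $2b<3$, for small $h$ all charges are nonnegative, and their sum is $2$.

In (1) and (3), the second alternative in (3.3) contradicts (4.1). So no interior ball is charged at any time $t\ge\varepsilon$.

In (4), suppose that $\mathcal B(s)$ has two balls of charge $1$. At every earlier time there are then two boundary balls of odd charge. If there is also a charged interior ball, then $\sum|q_B|\ge4$. In either case the integrand in (3.2) is at least $2bKw_\varepsilon$, which contradicts (4.1). So there is only one charged ball.

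*Step 2: the limit map.* Let $h\to0$ and then $s\to0$. By (3.4), the charged balls shrink to at most two points $a_j$, and $v$ is bounded in $H^1$ away from them. Moreover $n\cdot\zeta=0$ on $\partial\Omega$.

By Fatou's lemma there are small circles around $a_j$ that avoid all balls and on which $v$ converges uniformly along a subsequence. Hence the charges pass to the limit.

Write $\Omega_\rho=\Omega\setminus\bigcup_jD_\rho(a_j)$. Use (3.4) and (4.3) with $\rho=Cs|\log s|$. Lower semicontinuity gives
$$\int_{\Omega_\rho}Q_{\bar\kappa}(n)\le2\pi(1-\bar\kappa^2)|\log\rho|+C\log|\log\rho| .\tag{4.4}$$
A boundary point of charge $2$ would force $\int_{\Omega_\rho}|\nabla n|^2\ge4\pi|\log\rho|-C$, contradicting (4.4). Therefore $n$ belongs to $\mathcal A_\tau$, $\mathcal A_\nu$ or $\mathcal A_{\rm int}$, as claimed.

*Step 3: moving the cores.* Let $\hat a_j$ be other admissible vortex positions, and let $\hat\Omega_\rho$ be the corresponding perforated domain. Let $T$ translate $D_\rho(a_j)$ onto $D_\rho(\hat a_j)$. At the boundary, $T$ shifts the arc length and preserves the frame components. We claim that
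$$\sum_j\mathcal F\big(\pm Tv;D_\rho(\hat a_j)\big)\le\sum_j\mathcal F\big(v;D_\rho(a_j)\big)+C\rho^{1/2}+o(1).\tag{4.5}$$
The signs do not matter because $\mathcal F$ is even. At an interior point the claim is clear.

At a boundary point, the coefficients of $\mathcal F$ depend only on $d$. The shift distorts the metric by a factor $1+O(d)$ and changes the derivatives of the frame by $O(1)$. By (4.1), the error is at most
$$C\int_{D_\rho}\big(d\,\mathsf e_0+\sqrt{\mathsf e_0}+1\big)+C\rho\le C\int_{D_\rho}d\,\mathsf e_0+C\rho^{1/2}.$$
By Step 1, for $s\ge C_2\varepsilon$ the set $U(s)$ lies within distance $Cs|\log s|$ of $\partial\Omega$. So (3.4) gives $\int_{\{d>t\}}\mathsf e_0\le C|\log t|$ for small $t\ge\sqrt\varepsilon$. For $t<\sqrt\varepsilon$ the same bound follows from (4.1). Hence $\int_{D_\rho}d\,\mathsf e_0\le C\rho|\log\rho|$, which proves (4.5). The contribution of the discs to $\mathcal I$ is also $O(\rho^{1/2})$.

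*Step 4: gluing.* For almost every $\rho$, along a subsequence, the line density of $\mathcal F(v)$ on the circles $\{r=\rho\}$ is bounded. Then $v\to(n,0)$ uniformly on them. Let $\hat n\in H^1(\hat\Omega_\rho;\mathbb S^1)$ satisfy $\hat n\cdot\zeta=0$ on $\partial\Omega$ and have trace $\pm Tn$ on each circle. We claim that
$$\int_{\Omega_\rho}Q_{\bar\kappa}(n)+\mathcal I(n;\Omega_\rho)\le\int_{\hat\Omega_\rho}Q_{\bar\kappa}(\hat n)+\mathcal I(\hat n;\hat\Omega_\rho)+C\rho^{1/2}.\tag{4.6}$$
After a radial reparametrisation, which costs $o_t(1)$, we may assume that $\hat n$ is independent of $r$ for $\rho<r<\rho+t$. Define $\hat v$ as follows.

- In the discs, $\hat v=\pm Tv$.
- In the thin annuli, interpolate longitude and latitude linearly in $r$ between $\pm Tv$ and $(\hat n,0)$. This costs $O(t)+o(1)$. In Case II the term $\kappa\beta y^2$ is controlled by Hardy's inequality on the arcs, since $n\cdot\tau$ vanishes at their ends.
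- Elsewhere, $\hat v=(\sqrt{1-\eta^2f^2}\,\hat n,\eta f)$, where $f$ is smooth and compactly supported in the remaining region.

In the last region, the layer terms tend to zero by Hardy's inequality and dominated convergence. The energy there converges to $\int Q_{\bar\kappa}(\hat n)+(f+\bar\kappa\nabla\cdot\hat n)^2$. Now use (4.2), (4.5) and lower semicontinuity on $\Omega_\rho$. Letting $f\to-\bar\kappa\nabla\cdot\hat n$ in $L^2$ and $t\to0$ gives (4.6).

*Step 5: minimality.* Near $a_j$, write the angle of $n$ as $\vartheta+\psi$. At a boundary vortex we add a constant so that $\psi=0$ on $\partial\Omega$. At an interior vortex, $\operatorname{curl}n=r^{-1}\sin\psi+n\cdot\nabla\psi$. Subtracting the energy of $\vartheta$ in (4.4), we find
$$\int_{\{\rho<r<\rho_0\}}\Big(|\nabla\psi|^2+\bar\kappa^2\frac{\sin^2\psi}{r^2}\Big)\le C\log|\log\rho|$$
for a fixed small $\rho_0$. So there are radii $\rho\to0$, admissible in Step 4, along which $\rho$ times the integral of this density over $\{r=\rho\}$ tends to $0$. For a subsequence, $\psi$ converges on these circles to a constant $\psi_\infty$ modulo $2\pi$. This constant is $0$ at a boundary vortex, and lies in $\pi\mathbb Z$ if $\bar\kappa>0$.

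Let $\tilde n$ be in the same class as $n$, with $W_{\bar\kappa}(\tilde n)<\infty$. For $\tilde n$ the corresponding integral is bounded. Interpolating on good annuli, we may assume that $\tilde\psi$ is constant near the vortices, at an arbitrarily small cost. We may also assume that this constant equals $\psi_\infty$ modulo $\pi$. This is automatic except at an interior vortex with $\bar\kappa=0$, where a logarithmic cut-off changes the constant at an arbitrarily small cost.

Modify $\tilde n$ in $\{\rho<r<2\rho\}$ by linear interpolation of the angle, so that its trace becomes $\pm Tn$. This changes its energy by $o_\rho(1)$. Apply (4.6) and let $\rho\to0$. We obtain $W_{\bar\kappa}(n)\le W_{\bar\kappa}(\tilde n)$. $\square$

*Proof of Corollary 1.4.* For fixed $\kappa$ we have $\Delta_h=\kappa^2L+O(1)\to+\infty$. So Theorem 1.1 and Theorem 1.3(4) apply.

Let $\Omega=B_1$ and $\delta=0$. Among maps with a vortex at $a$ and boundary value $\pm x$, the renormalised Dirichlet energy has minimum $-2\pi\log(1-|a|^2)$. This minimum is attained only by the canonical harmonic map [BBH, Chapters I and VIII]. Hence $W_\kappa\ge0$, with equality only for $\pm x/|x|$. These two maps are curl-free, so they do give equality. $\square$

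### 4.3 Supercritical strength

*Proof of Proposition 1.2.* Choose $k>0$ with $k^2<2(\kappa-1)$, and a small $t>0$. Take
$$m_1=t\sin(kx_1/\eta),\qquad m_3=-tk\cos(kx_1/\eta),\qquad m_2>0,$$
in Cartesian components. The mean of $|\nabla m|^2+\eta^{-2}m_3^2+\kappa\eta^{-1}\mathcal D(m)$ over a period is
$$\frac{t^2k^2}{2\eta^2}\,(2+k^2-2\kappa)+O\Big(\frac{t^4}{\eta^2}\Big),$$
which is negative for small $t$. By Lemma 2.2, the remaining terms are $O(1/\eta)$. So $\inf E_h\le-c/\eta^2$.

Conversely, Young's inequality gives $E_h(m)\ge-\frac C{h\eta^2}\int_{\Omega_h}m_3^2-\frac C\eta$. Here we have used $\mathcal D(m)=2m_3\nabla'\cdot m'-\nabla'\cdot(m_3m')$. The lower bound on $m_3$ follows. $\square$

## References

[ABG] S. Alama, L. Bronsard, B. Galvão-Sousa, *Weak anchoring for a two-dimensional liquid crystal*, Nonlinear Anal. 119 (2015).

[BBH] F. Bethuel, H. Brezis, F. Hélein, *Ginzburg–Landau Vortices*, Birkhäuser, 1994.

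[CP] S. Colbert-Kelly, D. Phillips, *Analysis of a Ginzburg–Landau type energy model for smectic C\* liquid crystals with defects*, Ann. Inst. H. Poincaré Anal. Non Linéaire 30 (2013).

[C+] M. Cubukcu et al., *Dzyaloshinskii–Moriya anisotropy in nanomagnets with in-plane magnetization*, Phys. Rev. B 93 (2016).

[DDPR] E. Davoli, G. Di Fratta, D. Praetorius, M. Ruggeri, *Micromagnetics of thin films in the presence of Dzyaloshinskii–Moriya interaction*, Math. Models Methods Appl. Sci. 32 (2022).

[IK1] R. Ignat, M. Kurzke, *Global Jacobian and Γ-convergence in a two-dimensional Ginzburg–Landau model for boundary vortices*, J. Funct. Anal. 280 (2021).

[IK2] R. Ignat, M. Kurzke, *An effective model for boundary vortices in thin-film micromagnetics*, arXiv:2202.02778.

[IL] R. Ignat, F. L'Official, *Renormalised energy between boundary vortices in thin-film micromagnetics with Dzyaloshinskii–Moriya interaction*, arXiv preprint, January 2024.

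[J] R. L. Jerrard, *Lower bounds for generalized Ginzburg–Landau functionals*, SIAM J. Math. Anal. 30 (1999).

[KS] R. V. Kohn, V. V. Slastikov, *Another thin-film limit of micromagnetics*, Arch. Ration. Mech. Anal. 178 (2005).

[K] M. Kurzke, *Boundary vortices in thin magnetic films*, Calc. Var. Partial Differential Equations 26 (2006).

[LO] F. L'Official, *The micromagnetic energy with Dzyaloshinskii–Moriya interaction in a thin-film regime relevant for boundary vortices*, arXiv:2203.15844.

[M] R. Moser, *Ginzburg–Landau vortices for thin ferromagnetic films*, Appl. Math. Res. Express (2003).

[MS] C. B. Muratov, V. V. Slastikov, *Domain structure of ultrathin ferromagnetic elements in the presence of Dzyaloshinskii–Moriya interaction*, Proc. R. Soc. A 473 (2017).

[RT] S. Rohart, A. Thiaville, *Skyrmion confinement in ultrathin film nanostructures in the presence of Dzyaloshinskii–Moriya interaction*, Phys. Rev. B 88 (2013).

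[Sa] E. Sandier, *Lower bounds for the energy of unit vector fields and applications*, J. Funct. Anal. 152 (1998).

[S+] G. Siracusano et al., *Magnetic radial vortex stabilization and efficient manipulation driven by the Dzyaloshinskii–Moriya interaction and spin-transfer torque*, Phys. Rev. Lett. 117 (2016).

[W+] Z. Wang, L. Li, X. Liu, X. Wang, R. Wang, H. Y. Yuan, *Giant mode splitting of azimuthal spin waves in radial vortices*, arXiv:2608.10340.
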